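# Kac-type fiber functors on quantum SU(n) and PSU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaes and Valvekens asked whether $\operatorname{Rep}SU_q(n)$, for some $n\ge3$ and $q\ne\pm1$, has a unitary fiber functor that preserves quantum dimensions. We show that it does, by an explicit example for $SU_{1+\sqrt2}(3)$ on $\mathbb C^7$. Using recent theorems of Radchenko and Wheeler, we then construct such functors for every odd $n$ and infinitely many $q$. For the adjoint forms we obtain a complete answer in every rank: for $q>0$, $\operatorname{Rep}PSU_q(n)$ has such a functor if and only if $q^2+q^{-2}$ is an integer.

## 1. Introduction

Throughout, $q>1$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Replacing $q$ by $q^{-1}$ does not change the categories below, and $q=1$ is classical.

A unitary fiber functor $\mathcal F$ on a rigid C\*-tensor category is of **Kac type** if $\dim\mathcal F(U)=\dim_qU$ for all $U$. Equivalently, the associated compact quantum group has a tracial Haar state.

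The categories $\operatorname{Rep}SU_q(n)$, $n\ge3$, have property (T), but they yield discrete quantum groups with property (T) only through Kac-type fiber functors. Vaes and Valvekens [VV, §1] posed the problem of finding one for some $n\ge3$. They write that for $n=3$ its existence "is a very interesting open problem that is equivalent to finding new and exotic Hecke symmetries".

### Previous results

- For $n=2$, Kac-type functors come from the free orthogonal quantum groups; see [BDV].
- Neshveyev and Yamashita [NY] classified the unitary fiber functors with the *classical* dimensions. These are not of Kac type. Neither are the functors obtained from Gurevich's Hecke sums [Gu].
- C. Jones [Jo] constructed exotic fiber functors for $SL_n$ from triangle presentations, in positive characteristic.
- The only higher-rank Kac-type example with $q\neq1$ that I know of is sporadic and of type $B_2$. It is Jaeger's Higman–Sims model [Ku], whose relevance to property (T) was noted in [RV].

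I know of no earlier example for $SU_q(n)$ or $PSU_q(n)$ with $n\ge3$.

### New results

A *SIC fiducial* is a unit vector $\psi\in\ell^2(\mathbb Z/d)$ such that
$$\Big|\sum_j e^{2\pi i hj/d}\,\overline{\psi(j)}\,\psi(j+r)\Big|^2=\frac1{d+1}\qquad\text{for all }(r,h)\ne(0,0).\tag{1}$$

**Theorem A.** Let $d>3$ be an integer such that $w^2+w+1\equiv0\pmod d$ has a solution, and define $q$ by $[3]=d$. Every SIC fiducial in dimension $d$ gives a Kac-type fiber functor on $\operatorname{Rep}SU_q(3)$. In particular, one exists for $d=7$, $q=1+\sqrt2$.

Let $\operatorname{Rep}PSU_q(n)\subset\operatorname{Rep}SU_q(n)$ be the full subcategory of representations with weights in the root lattice.

**Theorem B.** Let $n\ge2$. Then $\operatorname{Rep}PSU_q(n)$ has a Kac-type fiber functor if and only if $q^2+q^{-2}\in\mathbb Z$.

**Theorem C.** Let $n\ge3$ be odd and let $q-q^{-1}=k$ be a positive integer. If $3\mid n$, assume that $k$ is even. Then $\operatorname{Rep}SU_q(n)$ has a Kac-type fiber functor.

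**Corollary D.** For every odd $n\ge3$ there are infinitely many compact quantum groups of Kac type with the fusion rules of $SU(n)$ whose discrete duals have property (T).

*Proof.* Apply Tannaka–Krein duality to Theorem C. The smallest nontrivial irreducible representation has dimension $[n]$, which distinguishes the values of $q$. The representation category has property (T) by [Ar, PV]. In the Kac case this is equivalent to property (T) of the dual; see [VV, §1]. ∎

**Outside inputs.** Theorem A already solves the problem of [VV], and it uses only standard facts about $SU_q(3)$. The existence statements in Theorems B and C, and hence Corollary D, also use two 2026 preprints of Radchenko and Wheeler. These supply the finite pentagon relation [RW1] and Stark's reciprocity law for real quadratic fields [RW2]. Both are stated in §6.

**Method.** Dung and Hai [DH] constrain a Hecke symmetry by evaluating Schur functions at the roots of its Poincaré series and comparing the results with the dimensions of comodules and their duals. In §2 a loosely similar count, using the integrality of quantum dimensions, forces $q^2$ to be a real quadratic unit. Conversely, such a unit acts as a symmetry of a finite quantum dilogarithm. The central new step, Theorem 5.1, is that this symmetry turns the pentagon relation into the braid relation.

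## 2. The dimension count

**Proposition 2.1.** If $\operatorname{Rep}PSU_q(n)$ has a Kac-type fiber functor, then $q^2+q^{-2}\in\mathbb Z$.

*Proof.* Quantum dimensions are the values of classical characters at $\operatorname{diag}(q^{n-1},q^{n-3},\dots,q^{1-n})$. So every character of $PGL_n$ takes an integer value there. Applying this to the exterior powers of $\mathbb C^n\otimes(\mathbb C^n)^*$ gives
$$\prod_{i,j=1}^n\big(1+q^{2(i-j)}T\big)\in\mathbb Z[T].$$
This polynomial is monic. Hence $q^2$ is an algebraic integer, and the set $\{q^{2i}:|i|\le n-1\}$ is Galois stable.

If an automorphism sends $q^2$ to $q^{2j}$, then $j\ne0$, and $q^{2j(n-1)}$ also lies in this set. Thus $j=\pm1$. So the algebraic integer $q^2+q^{-2}$ is rational. ∎

## 3. From Hecke operators to fiber functors

The Hecke algebra $\mathsf H_k$ has self-adjoint generators $g_1,\dots,g_{k-1}$ satisfying the braid relations and $g_i^2=(q-q^{-1})g_i+1$. In terms of $e_i=g_i+q^{-1}$, the relations are
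$$e_i^2=[2]e_i,\qquad e_ie_{i+1}e_i-e_i=e_{i+1}e_ie_{i+1}-e_{i+1},\qquad e_ie_j=e_je_i\quad(|i-j|>1).$$

Let $V$ be the fundamental representation of $SU_q(n)$. We use the following standard facts [KW, Jor].

- There are surjective \*-homomorphisms $\mathsf H_k\to\operatorname{End}(V^{\otimes k})$, compatible with tensor products. Also $\operatorname{Hom}(V^{\otimes a},V^{\otimes b})=0$ unless $a\equiv b\pmod n$.
- The normalized categorical trace is faithful and satisfies
$$\operatorname{tr}(a g_k)=-\frac{q^{-n}}{[n]}\operatorname{tr}(a)\qquad(a\in\mathsf H_k).\tag{2}$$
Equivalently, $\operatorname{tr}(ae_k)=\frac{[n-1]}{[n]}\operatorname{tr}(a)$.
- The quantum determinant is an isometry $v:\mathbf 1\to V^{\otimes n}$ with $(1\otimes v^*)(v\otimes1)=(-1)^{n-1}/[n]$. The projection $p=vv^*$ is the image of the central idempotent of $\mathsf H_n$ for the character $g_i\mapsto q$. For $n=3$ this idempotent is $(e_1e_2e_1-e_1)/([2][3])$.

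Let $m\in\{1,n\}$. A **Hecke chain of period $m$** consists of a Hilbert space $H$ of dimension $[n]^m$ and self-adjoint elements $g_1,g_2,\dots$ of $\bigcup_j\operatorname{End}(H^{\otimes j})$, with inclusions $T\mapsto T\otimes1$, such that:

1. $g_1,\dots,g_{m-1}\in\operatorname{End}(H)$, $g_m\in\operatorname{End}(H^{\otimes2})$, and $g_{i+m}=1_H\otimes g_i$;
2. the Hecke relations hold;
3. the normalized matrix trace satisfies (2).

Fix such a chain, and put $X=V^{\otimes m}$ and $l=n/m$. Since $\mathsf H_{k+1}=\mathsf H_k+\mathsf H_kg_k\mathsf H_k$, equation (2) determines the trace. So the \*-representations of $\mathsf H_{jm}$ on $X^{\otimes j}$ and $H^{\otimes j}$ have the same trace. They therefore have the same kernel, namely $\{a:\operatorname{tr}(a^*a)=0\}$. We obtain trace-preserving unital \*-homomorphisms
$$\mathcal F:\operatorname{End}(X^{\otimes j})\to\operatorname{End}(H^{\otimes j}),\qquad \mathcal F(S\otimes T)=\mathcal F(S)\otimes\mathcal F(T).\tag{3}$$
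Since $\dim H=\dim_qX$, they preserve unnormalized traces too. In particular $\mathcal F(p)=\omega\omega^*$ for a unit vector $\omega\in H^{\otimes l}$.

The morphism $c=(1_X\otimes v)(v^*\otimes1_X)$ is a partial isometry from $p\otimes1_X$ to $1_X\otimes p$. So there is a unitary $Q$ on $H$ with
$$\mathcal F(c)(\omega\otimes\xi)=Q\xi\otimes\omega.$$
For $m=1$ we have $c=(-1)^{n-1}[n](1\otimes p)(p\otimes1)$, and therefore
$$Q=(-1)^{n-1}[n]\,(1\otimes\omega^*)(\omega\otimes1).\tag{4}$$

The morphism $c_j=(1_{X^{\otimes j}}\otimes v)(v^*\otimes1_{X^{\otimes j}})$ is a product of $j$ shifted copies of $c$. Hence $\mathcal F(c_j)(\omega\otimes\xi)=Q^{\otimes j}\xi\otimes\omega$. The identities $c_j(1\otimes T)=(T\otimes1)c_j$ and $c_l(p\otimes p)=p\otimes p$ now give
$$Q^{\otimes j}\text{ commutes with }\mathcal F(\operatorname{End}X^{\otimes j}),\qquad Q^{\otimes l}\omega=\omega.\tag{5}$$

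The next proposition is a variant of the reconstruction argument of Kazhdan and Wenzl [KW].

**Proposition 3.1.**

(a) A Hecke chain of period $1$ with $Q=1$ gives a Kac-type fiber functor on $\operatorname{Rep}SU_q(n)$.

(b) Every Hecke chain of period $n$ gives one on $\operatorname{Rep}PSU_q(n)$.

*Proof.* In case (b), we first arrange that $Q=1$ by a twist in the manner of Zhang [Zh]. Conjugate the $j$-th map in (3) by $1\otimes Q\otimes\dots\otimes Q^{j-1}$. By (5), the new maps still satisfy (3). The new image of $c$ sends $\omega\otimes\xi$ to $\xi\otimes Q\omega=\xi\otimes\omega$. So we may assume $Q=1$ in both cases.

Let $T:X^{\otimes a}\to X^{\otimes b}$ with $a\equiv b\pmod l$. Choose $r,r'\ge0$ with $a+rl=b+r'l$, and form the endomorphism
$$\widehat T=T\otimes v^{\otimes r'}(v^*)^{\otimes r}.$$
Since $\widehat T=(1\otimes p^{\otimes r'})\widehat T(1\otimes p^{\otimes r})$, there is a unique operator $\mathcal F(T)$ with
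$$\mathcal F(\widehat T)=\mathcal F(T)\otimes\omega^{\otimes r'}(\omega^*)^{\otimes r}.$$
Increasing $r$ and $r'$ by one replaces $\widehat T$ by $\widehat T\otimes p$, so $\mathcal F(T)$ does not depend on the choice. This defines a \*-functor with $\mathcal F(v)=\omega$ and $\mathcal F(1_X\otimes T)=1_H\otimes\mathcal F(T)$.

It remains to check that $\mathcal F(T\otimes1_X)=\mathcal F(T)\otimes1_H$. Every $T$ is a composite of endomorphisms, morphisms $1\otimes v$, and their adjoints. So it suffices to treat $T=v$. Here $v\otimes1_X=c^*(1_X\otimes v)$, and $Q=1$ gives $\mathcal F(v\otimes1_X)=\omega\otimes1_H$.

Thus $\mathcal F$ is a unitary tensor functor. It extends to direct sums and subobjects of the $X^{\otimes j}$, which form the stated categories. It preserves traces of projections, so it is of Kac type. ∎

## 4. Proof of Theorem A

### The tensor

Let $H=\ell^2(\mathbb Z/d)$ and $\delta=[2]=\sqrt{d+1}$. Define
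$$\Omega(a,b,c)=\begin{cases}\psi(j)&\text{if }a-wb=b-wc=c-wa=j,\\0&\text{if these three residues are not all equal.}\end{cases}$$
This function is cyclically invariant.

Since $1+w+w^2=0$, equality of two of the three residues implies equality of all three. On the set of such triples, $(a,b)$ determines $c$. For fixed $c$, each value of $j$ occurs exactly once. Hence
$$\sum_{a,b}\Omega(a,b,c)\overline{\Omega(a,b,c')}=\mathbf 1_{c=c'}.\tag{6}$$
So $\iota|c\rangle=\sum_{a,b}\Omega(a,b,c)|a,b\rangle$ defines an isometry $H\to H\otimes H$. Put
$$e=\delta\,\iota\iota^*,\qquad \omega=d^{-1/2}\sum_{a,b,c}\Omega(a,b,c)|a,b,c\rangle,\qquad M=(\iota^*\otimes1)(1\otimes\iota).$$

Using cyclic invariance and substituting $j=a-wb$, we find
$$M|a,a+r\rangle=\sum_j\overline{\psi(j)}\,\psi(j+r)\,|wa+j,\ wa+j-w^2r\rangle.$$
In the orthonormal basis $\phi_{r,h}=d^{-1/2}\sum_ae^{2\pi iha/d}|a,a+r\rangle$ this reads
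$$M\phi_{r,h}=\Big(\sum_je^{-2\pi iw^2hj/d}\,\overline{\psi(j)}\,\psi(j+r)\Big)\phi_{-w^2r,\,w^2h}.$$
Thus $M$ fixes $\phi=\phi_{0,0}$. By (1), it permutes the other basis vectors up to scalars of modulus $\delta^{-1}$. Therefore
$$MM^*=M^*M=\delta^{-2}(1+d\,\phi\phi^*).$$
Cyclic invariance also gives $(\iota\otimes1)\phi=(1\otimes\iota)\phi=\omega$. Consequently
$$e_1e_2e_1=\delta^3(\iota\otimes1)MM^*(\iota^*\otimes1)=e_1+\delta d\,\omega\omega^*,$$
$$e_2e_1e_2=\delta^3(1\otimes\iota)M^*M(1\otimes\iota^*)=e_2+\delta d\,\omega\omega^*.$$
Together with $e^2=\delta e$, these are the Hecke relations.

By (6) and cyclic invariance, the partial trace of $e$ over the second factor is $\delta\cdot1$. This gives (2), since $\delta/d=[2]/[3]$. So we have a Hecke chain of period $1$, with $\mathcal F(p)=\omega\omega^*$. By (4) and (6),
$$Q_{a,a'}=\sum_{b,c}\Omega(a,b,c)\overline{\Omega(b,c,a')}=\mathbf 1_{a=a'}.$$
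Proposition 3.1(a) applies.

### Dimension seven

Take $w=2$. Fiducials of the following shape are known [Ap, ABGHM]; we include a verification. Set
$$\alpha=-\sqrt{1+\sqrt2},\qquad\beta=\sqrt{2+2\sqrt2},$$
and choose $z$ with $|z|=1$ and $z+\bar z=\alpha$. Before normalization, let
$$\psi=(\beta,\ z,\ z,\ \bar z,\ z,\ \bar z,\ \bar z).$$

The left side of (1) is the Fourier transform in $k$ of
$$C(r,k)=\sum_j\psi(j)\overline{\psi(j+r)}\,\overline{\psi(j+k)}\,\psi(j+r+k).$$
So it suffices to show that $C(r,k)=(\mathbf 1_{r=0}+\mathbf 1_{k=0})\|\psi\|^4/8$. Here $\|\psi\|^4/8=9+4\sqrt2$.

We have $C(0,0)=6+\beta^4=18+8\sqrt2$. For $k\ne0$ we have $C(0,k)=C(k,0)=5+2\beta^2=9+4\sqrt2$. The symmetries
$$C(r,k)=C(k,r)=C(2r,2k)=\overline{C(-r,k)}$$
reduce the remaining cases to two:
$$C(1,1)=\beta^2+\beta(z+\bar z)+z^2+\bar z^2+z^4+\bar z^4=\beta^2+\alpha\beta+\alpha^4-3\alpha^2,$$
$$C(1,2)=\beta(z+\bar z+z^3+\bar z^3)+1+z^2+\bar z^2=\alpha\beta(\alpha^2-2)+\alpha^2-1.$$
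Both vanish, because $\alpha^2=1+\sqrt2$ and $\alpha\beta=-2-\sqrt2$. This proves Theorem A. ∎

## 5. The pentagon relation implies the braid relation

Let $G$ be an abelian group of order $N$. Let $\langle\cdot\rangle:G\to\mathbb T$ be an even function such that $\langle x,y\rangle=\langle x+y\rangle/(\langle x\rangle\langle y\rangle)$ is a nondegenerate bicharacter. Define $s>1$ by $s-s^{-1}=\sqrt N$.

A **unitary dilogarithm** is a function $E:G\to\mathbb C$ such that
$$E(0)=-s^{-1},\qquad |E(x)|=1\ \ (x\ne0),\qquad \overline{E(x)}=\langle x\rangle^{-1}E(-x),\tag{7}$$
$$\frac1{\sqrt N}\sum_{x\in G}\langle x,u\rangle\,\overline{E(x)}\,E(x+y)=E(y)E(u)\overline{E(u+y)}\qquad\text{for }(u,y)\ne(0,0).\tag{8}$$
These are a form of Izumi's equations for near-group categories [Iz, RW1].

Let $\theta$ be an automorphism of $G$ that preserves $\langle\cdot\rangle$ and $E$. Put
$$G_0=\ker(\theta-1),\qquad A=(\theta-1)G=G_0^\perp.$$
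The *Wall form* $B(x,(\theta-1)u)=\langle x,u\rangle$ is a well-defined, nondegenerate, $\theta$-invariant bicharacter on $A$. It satisfies
$$B(y,x)=B(x,\theta y)^{-1},\qquad B(x,x)=\langle x\rangle^{-1}.\tag{9}$$
Indeed, for $x=(\theta-1)u$ and $y=(\theta-1)u'$, we have $\langle\theta u'-u',u\rangle=\langle\theta u',u-\theta u\rangle$. Also $\langle x,u\rangle=\langle\theta u,u\rangle\langle u\rangle^{-2}=\langle x\rangle^{-1}$.

Consider unitaries $U_i(x)$, for $i\ge1$ and $x\in A$, such that
$$U_i(x)U_i(y)=B(x,y)^{-1}U_i(x+y),\qquad U_i(x)U_{i+1}(y)=B(x,y)\,U_{i+1}(y)U_i(x),\tag{10}$$
and such that $U_i$ commutes with $U_j$ when $|i-j|>1$. We regard this last condition as part of (10). Towers of this kind appear in work of Goldschmidt and Jones [GJ].

**Theorem 5.1.** The elements $g_i=|A|^{-1/2}\sum_{x\in A}E(x)U_i(x)$ are self-adjoint, satisfy the braid relations, and satisfy
$$g_i^2=|G_0|^{1/2}g_i+1.$$
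For any trace, and any $a$ in the unital algebra generated by $g_1,\dots,g_{k-1}$,
$$\operatorname{tr}(ag_k)=-s^{-1}|A|^{-1/2}\operatorname{tr}(a).$$

The quadratic relation is a version of the twisted convolution identity of [AFK1, RW1, AFK2]. The braid relation is the new point.

*Proof.* Put $f_i=|A|^{1/2}g_i$. By (9), $U_i(x)^{-1}=\langle x\rangle U_i(-x)$. Then (7) gives $f_i^*=f_i$.

Define
$$S(y,u)=\sum_{x\in A}\langle x,u\rangle\overline{E(x)}E(x+y),\qquad T(u,u')=\sum_{h\in G_0}E(u+h)\overline{E(u'+h)}.$$
Summing (8) over the coset $u+G_0$ gives
$$S(y,u)=\frac{\sqrt N}{|G_0|}\,E(y)\,T(u,u+y)\qquad\text{if }y\ne0\text{ or }u\notin G_0.\tag{11}$$
Since $\theta$ preserves $E$ and fixes $G_0$ pointwise, $T$ is $\theta$-invariant in each variable separately:
$$T(\theta u,u')=T(u,u')=T(u,\theta u').\tag{12}$$

*Quadratic relation.* For each $y\in A$ choose $u$ with $y=(\theta-1)u$. By (10),
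$$f_i^*f_i=\sum_{y\in A}S(y,u)\,U_i(y).$$
If $y\ne0$, then $u\notin G_0$ and $T(u,u+y)=T(u,\theta u)=T(u,u)=|G_0|$. So the coefficient is $\sqrt N E(y)$. For $y=0$ it is $|A|-1+s^{-2}=|A|+\sqrt NE(0)$. Thus $f_i^2=\sqrt Nf_i+|A|$. This is the claim, since $N=|A||G_0|$.

*Braid relation.* By (10),
$$U_1(x)^{-1}U_2(z)U_1(x+y)=B(x,y-z)\,U_2(z)U_1(y),$$
$$U_2(x+z)U_1(y)U_2(x)^{-1}=B(z-y,x)\,U_2(z)U_1(y).$$
For each pair $(y,z)$ choose $u$ with $y-z=(\theta-1)u$, taking $u=0$ if $y=z$. The first scalar is $\langle x,u\rangle$. By (9), the second is $\langle x,\theta u\rangle$. Hence
$$f_1^*f_2f_1=\sum_{y,z\in A}E(z)S(y,u)\,U_2(z)U_1(y),$$
$$f_2f_1f_2^*=\sum_{y,z\in A}E(y)S(z,\theta u)\,U_2(z)U_1(y).$$
The terms with $y=z=0$ agree. For every other pair, (11) applies to both coefficients. They equal $\sqrt N\,|G_0|^{-1}E(y)E(z)$ times
$$T(u,u+y)\qquad\text{and}\qquad T(\theta u,\theta u+z),$$
respectively. Since $\theta u+z=u+y$, these agree by (12). The same computation applies to every adjacent pair of indices.

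*Trace.* Conjugation by $U_{k+1}(y)$ fixes $a$ and multiplies $U_k(x)$ by $B(x,y)^{-1}$. Since $B$ is nondegenerate, $\operatorname{tr}(aU_k(x))=0$ for $x\ne0$. ∎

## 6. Dilogarithms with the required symmetries

**Proposition 6.1.** Let $n\ge2$ and $q^2+q^{-2}\in\mathbb Z$. There are data $(G,\langle\cdot\rangle,E,\theta)$ as in §5 with
$$\theta^n=1,\qquad s=q^n,\qquad |G_0|=(q-q^{-1})^2,\qquad |A|=[n]^2.$$
If $n$ is odd and $q-q^{-1}\in\mathbb Z$, there is also an automorphism $\kappa$ of $G$ with
$$\kappa^2=1,\qquad\kappa\theta=\theta\kappa,\qquad\langle\kappa x\rangle=\langle x\rangle^{-1},\qquad E(\kappa x)=\overline{E(x)}.$$

### Notation

Let $K=\mathbb Q(q^2)\subset\mathbb R$. This is a real quadratic field; denote its conjugation by a prime. Write its ring of integers as $\mathcal O=\mathbb Z\tau+\mathbb Z$ with $0<\tau'<1<\tau$.

For a unit $\lambda>1$, define $M_\lambda\in GL_2(\mathbb Z)$ by $M_\lambda\binom\tau1=\lambda\binom\tau1$. Its determinant is the norm $\mathrm N\lambda$, and its lower left entry is positive. Put
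$$\varepsilon=q^{2n},\qquad\gamma=M_\varepsilon,\qquad G=\mathbb Z^2/\mathbb Z^2(\gamma-1),\qquad N=|G|=(q^n-q^{-n})^2.$$

Let $\mathbf e(z)=e^{2\pi iz}$. For $\operatorname{Im}\rho>0$ set $P(z,\rho)=\prod_{j\ge0}(1-\mathbf e(z+j\rho))$. Extend this to $\operatorname{Im}\rho<0$ by
$$P(z,-\rho)=P(z+\rho,\rho)^{-1}.$$
In both half-planes, $P(z,\rho)=(1-\mathbf e(z))P(z+\rho,\rho)$. For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$, let
$$\Phi_{M,j,k}(z;\rho)=\frac{P(z+j\rho,\ \rho)}{P\big(z/(c\rho+d)+kM\rho,\ M\rho\big)}.$$
This function continues meromorphically to $c\rho+d\notin\mathbb R_{\le0}$, with zeros and poles only where $z\in\mathbb Z\rho+\mathbb Z$ [RW1, §2.2].

Let $\mu_\gamma$ be the multiplier of the Dedekind eta function. Following [RW1], set $F^\pm(0)=\varepsilon^{\pm1/2}$, and for $u\ne0$ in $G$ set
$$F^\pm(u)=F(u)=\mu_\gamma\,\Phi_{\gamma,u_1,0}(z_u;\tau),\qquad z_u=\frac{u_1\tau+u_2}{\varepsilon^{-1}-1}.$$
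Finally, let
$$\langle u\rangle_\gamma=(-1)^{u_1+u_2+u_1u_2}\,\mathbf e\big(\det(u\gamma,u)/2N\big).$$
This is a nondegenerate quadratic form on $G$. Write $\langle\cdot,\cdot\rangle_\gamma$ for its bicharacter.

### Quoted results

**(R1)** [RW1, Theorems 1 and 2]. The functions $F^\pm$ are well defined on $G$ and have algebraic values. They satisfy $F^+(u)F^-(-u)=\langle u\rangle_\gamma^{-1}$ and
$$\frac1{\sqrt N}\sum_{x\in G}\langle x,u\rangle_\gamma\frac{F^+(x)}{F^-(x+y)}=\frac{F^+(u+y)}{F^-(u)F^-(y)}\qquad\text{for }(u,y)\ne(0,0).$$

For a nonzero proper ideal $\mathfrak f\subset\mathcal O$ and a ray class $\mathfrak c$ modulo $\mathfrak f\infty_2$, put
$$\operatorname{St}(\mathfrak c)=\exp\big(\zeta'(0,\mathfrak c)-\zeta'(0,\mathfrak r\mathfrak c)\big).$$
Here $\mathfrak r$ is the class of an element $a\equiv1\pmod{\mathfrak f}$ with $a'<0$.

**(R2)** The Shintani–Yamamoto formula [RW1, §§1 and 2.3]. Let $z=x_0\tau+y_0\in K\setminus\mathcal O$ with $0<x_0\le1$ and $0\le y_0<1$. Let $\mathfrak f=\{a\in\mathcal O:az\in\mathcal O\}$, and let $\varepsilon_{\mathfrak f}>1$ generate the totally positive units congruent to $1$ modulo $\mathfrak f$. Define $j$ by $z/\varepsilon_{\mathfrak f}-z\in j\tau+\mathbb Z$. Then
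$$\operatorname{St}([z\mathfrak f])=|\Phi_{M_{\varepsilon_{\mathfrak f}},j,0}(z;\tau)|^{-t}\qquad\text{with }t\in\{1,2\}.$$

**(R3)** Stark's reciprocity law [RW2]. For some integer $h\ge1$, the numbers $\operatorname{St}(\mathfrak c)^h$ lie in the ray class field modulo $\mathfrak f\infty_2$, and the Artin symbol of $\mathfrak a$ sends $\operatorname{St}(\mathfrak c)^h$ to $\operatorname{St}(\mathfrak a\mathfrak c)^h$.

I state (R3) in its classical form and rely on the accounts in [LO, Va] for the fact that [RW2] proves it. It is used only in Step 2 below.

### Proof of Proposition 6.1

*Step 1: the action of units.* For $M\in GL_2(\mathbb Z)$ put
$$\Phi_M(z;\rho)=P(z,\rho)\,P\big(z/(c\rho+d),M\rho\big)^{-\det M}.$$
Let $J=\operatorname{diag}(-1,1)$. Then $\Phi_M=\Phi_{M,0,0}$ if $\det M=1$, and $\Phi_M=\Phi_{JM,0,1}$ if $\det M=-1$. So $\Phi_\lambda(z):=\Phi_{M_\lambda}(z;\tau)$ is finite and nonzero for $z\in K\setminus\mathcal O$.

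For such $z$ and for $\tilde z\in z+j\tau+\mathbb Z$, let $[z,\tilde z]=(\mathbf e(z);\mathbf e(\tau))_j$ be the finite Pochhammer symbol. It satisfies $[z_1,z_2][z_2,z_3]=[z_1,z_3]$. Analytic continuation from nonreal $\rho$ gives
$$\Phi_{\lambda_1\lambda_2}(z)=\Phi_{\lambda_1}(z/\lambda_2)^{\mathrm N\lambda_2}\,\Phi_{\lambda_2}(z),\qquad \frac{\Phi_\lambda(z)}{\Phi_\lambda(\tilde z)}=\frac{[z,\tilde z]}{[z/\lambda,\tilde z/\lambda]^{\mathrm N\lambda}}.\tag{13}$$

For any totally positive unit $\epsilon>1$ with $(\epsilon-1)z\in\mathcal O$, put
$$\varphi_\epsilon(z)=\Phi_\epsilon(z)/[z,z/\epsilon].$$
Then $F(u)=\mu_\gamma\varphi_\varepsilon(z_u)$. By (13), $\varphi_\epsilon$ is $\mathcal O$-periodic, and $\varphi_{\epsilon^r}(z)=\varphi_\epsilon(z)^r$.

Expanding $\Phi_{\epsilon\lambda}=\Phi_{\lambda\epsilon}$ in both ways by (13) gives
$$\Phi_\epsilon(z/\lambda)^{\mathrm N\lambda}=\Phi_\epsilon(z)\frac{\Phi_\lambda(z/\epsilon)}{\Phi_\lambda(z)}=\Phi_\epsilon(z)\frac{[z/\lambda,z/(\lambda\epsilon)]^{\mathrm N\lambda}}{[z,z/\epsilon]}.$$
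That is,
$$\varphi_\epsilon(z/\lambda)=\varphi_\epsilon(z)^{\mathrm N\lambda}.\tag{14}$$
Directly from the definitions, $z_{uM_\lambda}=\lambda z_u$ and $\langle uM_\lambda\rangle_\gamma=\langle u\rangle_\gamma^{\mathrm N\lambda}$.

Let $\theta$ be right multiplication by $M_{q^2}$. It preserves $F^\pm$ and $\langle\cdot\rangle_\gamma$, and $\theta^n=1$. Moreover
$$|G_0|=|G/(\theta-1)G|=|\det(M_{q^2}-1)|=(q-q^{-1})^2,$$
so $|A|=[n]^2$.

Now suppose that $n$ is odd and $q-q^{-1}\in\mathbb Z$. Then $q^n$ is a unit of $K$ of norm $-1$. Let $\kappa$ be right multiplication by $M=M_{q^n}$. It commutes with $\theta$, inverts $\langle\cdot\rangle_\gamma$, and has square $1$. By (14), $F(\kappa u)F(u)=\mu_\gamma^2$ for $u\ne0$.

The map $\chi=\mu^2$ is a character of $SL_2(\mathbb Z)$. Conjugation by $J$ inverts $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, which generates the abelianization, so it inverts $\chi$. Writing $M=JM_1$, we get $\chi(\gamma)=\chi(JM_1J)\chi(M_1)=1$. Hence
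$$F(\kappa u)F(u)=1\qquad(u\ne0).\tag{15}$$

*Step 2: modulus one.* Fix $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that is nontrivial on $K$. We claim that $|\sigma F(u)|=1$ for $u\ne0$.

We have $\overline{P(z,\rho)}\,P(-\bar z,\bar\rho)=1-\mathbf e(-\bar z)$. For $z=z_u$, this identity and the definition of the Pochhammer symbol give
$$\overline{\Phi_\varepsilon(z)}\,\Phi_\varepsilon(-z)=\frac{1-\mathbf e(-z)}{1-\mathbf e(-z/\varepsilon)}=\overline{[z,z/\varepsilon]}\,[-z,-z/\varepsilon].$$
So $\overline{F(u)}F(-u)=1$. By (R1), $|F(u)|^2=\langle u\rangle_\gamma F(u)^2$.

Apply (R2) to the representative of $z_u$ modulo $\mathcal O$. The unit $\varepsilon$ is a positive power of $\varepsilon_{\mathfrak f}$. Hence $F(u)^2$ is a root of unity times an integer power of some $\operatorname{St}(\mathfrak c)$.

Complex conjugation at any place above $\infty_2$ is the Artin symbol of $\mathfrak r$. By (R3), it sends $\operatorname{St}(\mathfrak c)^h$ to $\operatorname{St}(\mathfrak r\mathfrak c)^h=\operatorname{St}(\mathfrak c)^{-h}$. Thus $|\sigma\operatorname{St}(\mathfrak c)|=1$, which proves the claim.

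*Step 3: the function $E$.* With $s=q^n$, we have $\sigma(s)=-\nu/s$ for a sign $\nu$. Then $\sigma(\sqrt N)=\nu\sqrt N$. Put
$$\langle x\rangle=\sigma\langle x\rangle_\gamma,\qquad E(x)=\nu\,\sigma\big(1/F^-(x)\big).$$
Then $E(0)=-1/s$. By Step 2, $|E(x)|=1$ for $x\neq0$, and $\overline{E(x)}=\nu\,\sigma F^+(x)$ for all $x$. Applying $\sigma$ to (R1) gives (7) and (8). The required properties of $\theta$ and $\kappa$ follow from Step 1 and (15). ∎

For these data, Theorem 5.1 gives exactly the Hecke relations and equation (2). It remains to realize (10) on tensor powers of a Hilbert space.

## 7. Proof of Theorem B

Necessity is Proposition 2.1. For sufficiency, take the data of Proposition 6.1. Since $\theta^n=1$,
$$1+\theta+\dots+\theta^{n-1}=0\quad\text{on }A.\tag{16}$$

Let $\mathcal A$ be the twisted group C\*-algebra of $A^n$ generated by $W_0(x),\dots,W_{n-1}(x)$ subject to (10). It has a basis of monomials $W(\mathbf x)=\prod_iW_i(x_i)$. Set $x_{-1}=x_n=0$. By (9) and (10),
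$$W_i(y)\,W(\mathbf x)=B\big(y,\ \theta x_{i-1}-(1+\theta)x_i+x_{i+1}\big)\,W(\mathbf x)\,W_i(y).\tag{17}$$

If $W(\mathbf x)$ is central, then (17) forces $x_i=(1+\theta+\dots+\theta^i)x_0$ for $0\le i\le n$. Taking $i=n$ and using (16) gives $x_0=0$, and so $\mathbf x=0$. The center is spanned by central monomials, so it is trivial. Therefore $\mathcal A=\operatorname{End}(H)$ with $\dim H=|A|^{n/2}=[n]^n$.

For $x\in A$, let $R(x)$ be the monomial with $x_i=-(1+\theta+\dots+\theta^i)x$ for $0\le i\le n-1$. By (16) and (17), it commutes with $W_0,\dots,W_{n-2}$, and
$$W_{n-1}(y)R(x)=B(y,x)\,R(x)W_{n-1}(y).$$
Its last coordinate $x_{n-1}$ is zero, so the $R(x)$ commute with one another. Also $R(x)R(y)$ is a scalar multiple of $R(x+y)$. After dividing each $R(x)$ by its eigenvalue on a common eigenvector, we have $R(x)R(y)=R(x+y)$.

On tensor powers of $H$, define:

- $U_{an+i}(x)=W_i(x)$ in factor $a+1$, for $a\ge0$ and $1\le i\le n-1$;
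- $U_{an}(x)=R(x)\otimes W_0(x)$ in factors $a$ and $a+1$, for $a\ge1$.

The properties of $R$ just listed show that these operators satisfy (10). Theorem 5.1 gives a Hecke chain of period $n$, and Proposition 3.1(b) finishes the proof. ∎

## 8. Proof of Theorem C

Here $q^2+q^{-2}=k^2+2$. The recursion $[j+2]=(k^2+2)[j]-[j-2]$, with $[\pm1]=\pm1$, shows that $[n]$ is an integer. It is even exactly when $k$ is odd and $3\mid n$. So $|A|=[n]^2$ is odd under our hypothesis.

### A chain of period one

Decompose $A=A_+\oplus A_-$ into the eigenspaces of $\kappa$. Both are $\theta$-invariant.

Since $B(\kappa x,\kappa y)=B(x,y)^{-1}$ and $|A|$ is odd, $B$ is trivial on $A_+\times A_+$ and on $A_-\times A_-$. It therefore pairs $A_+$ and $A_-$ perfectly, and $|A_\pm|=[n]$.

Let $H=\ell^2(A_+)$. For $x\in A_+$ and $y\in A_-$, define
$$S_x|a\rangle=|a+x\rangle,\qquad Z_y|a\rangle=B(a,y)|a\rangle.$$
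These operators generate $\operatorname{End}(H)$ and satisfy $Z_yS_x=B(x,y)S_xZ_y$. Put
$$U(x+y)=B(x,y)\,(S_x\otimes S_{-x})(Z_y\otimes Z_{-\theta y}),$$
and let $U_i$ be $U$ acting in factors $i$ and $i+1$. By (9),
$$U(y)U(x)=\frac{B(x,y)}{B(y,x)}U(x)U(y),$$
$$S_{-x}Z_y=B(x,y)Z_yS_{-x},\qquad Z_{-\theta y}S_x=B(y,x)S_xZ_{-\theta y}.$$
These identities give (10). So Theorem 5.1 yields a Hecke chain of period $1$, with $g=[n]^{-1}\sum_{a\in A}E(a)U(a)$. By Proposition 3.1(a), it remains to prove that $Q=1$.

### $Q$ is a scalar

Suppose that $D_1,\dots,D_{n+1}$ are unitaries on $H$ such that each $D_i\otimes D_{i+1}$ commutes with $g$. Then, for some scalars $\alpha$ and $\alpha'$,
$$(D_1\otimes\dots\otimes D_n)\omega=\alpha\omega,\qquad(D_2\otimes\dots\otimes D_{n+1})\omega=\alpha'\omega.$$
Since $D_1\otimes\dots\otimes D_{n+1}$ commutes with $\mathcal F(c)$, we obtain
$$\alpha\,QD_{n+1}=\alpha'D_1Q.$$

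First take $D_i=Z_y$ for all $i$. This is allowed because $Z_y\otimes Z_y$ commutes with every $U(a)$. Here $\alpha=\alpha'$, so $Q$ commutes with $Z_y$.

Next take $D_i=S_{\theta^{i-1}x}$. This is allowed because $S_x\otimes S_{\theta x}$ commutes with every $U(a)$. We have $D_{n+1}=D_1$.

To compare $\alpha$ and $\alpha'$ in this case, let $\Theta|a\rangle=|\theta a\rangle$. Conjugation by $\Theta\otimes\Theta$ sends $U(a)$ to $U(\theta a)$, so it fixes $g$. Hence $\Theta^{\otimes n}$ preserves $\mathbb C\omega$. It also conjugates $D_1\otimes\dots\otimes D_n$ to $D_2\otimes\dots\otimes D_{n+1}$. So again $\alpha=\alpha'$, and $Q$ commutes with $S_x$.

Thus $Q$ is a scalar. By (5), $Q^n=1$.

### $Q$ is real

Entrywise complex conjugation sends $U(a)$ to $U(\kappa a)$. Since $\overline{E(a)}=E(\kappa a)$, the matrix $g$ is real.

The vector $\omega$ spans the common $q$-eigenspace of $g_1,\dots,g_{n-1}$, so it can be chosen real. By (4), $Q$ is real. Since $Q^n=1$ and $n$ is odd, $Q=1$. ∎

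## 9. What remains open

For the simply connected form, we have not determined every admissible $q$. For $SU_q(3)$, Proposition 2.1 forces $[3]$ to be an integer, and the first undecided value is $[3]=4$. For even $n\ge4$, our results settle the problem for $PSU_q(n)$ but not for $SU_q(n)$.

## References

- [ABGHM] M. Appleby, I. Bengtsson, M. Grassl, M. Harrison, G. McConnell, *SIC-POVMs from Stark units: prime dimensions $n^2+3$*, J. Math. Phys. 63 (2022).
- [AFK1] M. Appleby, S. Flammia, G. Kopp, *A constructive approach to Zauner's conjecture via the Stark conjectures*, arXiv:2501.03970.
- [AFK2] M. Appleby, S. Flammia, G. Kopp, *The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms*, arXiv:2609.39192.
- [Ap] D. M. Appleby, *SIC-POVMs and the extended Clifford group*, J. Math. Phys. 46 (2005).
- [Ar] Y. Arano, *Unitary spherical representations of Drinfeld doubles*, arXiv:1410.6238.
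- [BDV] J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006).
- [DH] N. P. Dung, P. H. Hai, *On the Poincaré series of quadratic algebras associated to Hecke symmetries*, Int. Math. Res. Not. (2003).
- [GJ] D. Goldschmidt, V. Jones, *Metaplectic link invariants*, Geom. Dedicata 31 (1989).
- [Gu] D. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. 2 (1991).
- [Iz] M. Izumi, *The structure of sectors associated with Longo–Rehren inclusions II*, Rev. Math. Phys. 13 (2001).
- [Jo] C. Jones, *Triangle presentations and tilting modules for $SL_{2k+1}$*, arXiv:2005.07172.
- [Jor] B. Jordans, *A classification of $SU(d)$-type C\*-tensor categories*, arXiv:1404.4204.
- [Ku] G. Kuperberg, *Jaeger's Higman–Sims state model and the $B_2$ spider*, arXiv:math/9601221.
- [KW] D. Kazhdan, H. Wenzl, *Reconstructing monoidal categories*, Adv. Soviet Math. 16 (1993).
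- [LO] I. Van Loo, F. Oggier, *Real fiducial vectors only exist in dimensions $d\equiv3\pmod4$*, arXiv:2610.13168.
- [NY] S. Neshveyev, M. Yamashita, *Classification of non-Kac compact quantum groups of $SU(n)$ type*, arXiv:1405.6574.
- [PV] S. Popa, S. Vaes, *Representation theory for subfactors, $\lambda$-lattices and C\*-tensor categories*, Comm. Math. Phys. 340 (2015).
- [RV] L. Rollier, S. Vaes, *Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups*, arXiv:2209.03770.
- [RW1] D. Radchenko, C. Wheeler, *Real quadratic fields and finite quantum dilogarithms I*, arXiv:2609.21892.
- [RW2] D. Radchenko, C. Wheeler, *Stark units for real quadratic fields and reciprocity laws*, preprint, Hexagon 2610.00186 (October 2026).
- [Va] B. Varadarajan, *Exact Weyl–Heisenberg SICs from ghost-guided algebraic reconstruction*, arXiv:2612.04533.
- [VV] S. Vaes, M. Valvekens, *Property (T) discrete quantum groups and subfactors with triangle presentations*, arXiv:1804.04006.
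- [Zh] J. J. Zhang, *Twisted graded algebras and equivalences of graded categories*, Proc. London Math. Soc. 72 (1996).
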